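\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\T}{\otimes}
\newcommand{\U}{\mathrm U}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\gW}{\mathbb W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
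\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\rel}{\mathsf r}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vac}{|0\rangle}

\begin{document}

\title[Coordinate rings of semi-infinite flags are Koszul]
{Koszul property and defining relations for coordinate rings of semi-infinite flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homogeneous coordinate rings of the semi-infinite flag variety and of its Schubert varieties are Koszul for every simple Lie algebra. We give finitely many quadratic differential relations whose coefficients generate the Pl\"ucker ideal. The vertex algebra structure found by Feigin and Makedonskyi in types $ADE$ is extended to all types and is described by generators and relations. This settles their conjecture on the semi-infinite Pl\"ucker relations. The relations coming from vertex operators are always defining if different Fourier modes may be combined in one relation. Relations with a single mode, as in the original formulation, suffice exactly in types $A$ and $C$.
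\end{abstract}

\maketitle

\section*{Introduction}
Let $\fg$ be a complex simple Lie algebra of arbitrary type, with weight lattice $P$, root lattice $Q$ and cone of dominant weights $P_+$. The coordinate ring $\bigoplus_{\la\in P_+}V_\la^*$ of the flag variety is defined by the quadratic Pl\"ucker relations. By theorems of Inamdar--Mehta and Bezrukavnikov \cite{IM,Be}, this ring and the coordinate rings of Schubert varieties are even Koszul.

In the semi-infinite theory the irreducible modules $V_\la$ are replaced by the global Weyl modules $\gW_\la$ of the current algebra $\fg[t]$. The homogeneous coordinate ring of the semi-infinite flag variety is
\[
R=\gW^*=\bigoplus_{\la\in P_+}\gW_\la^*
\]
(see \cite{BF,Kat,KNS}). It is generated by the coefficients of series $A(z)$, where $A$ runs over the duals of the fundamental local Weyl modules $W_{\om_i}$. Defining relations were found in type $A$ by Feigin and Makedonskyi \cite{FM1} and in type $C$ by Makedonskyi \cite{M}.

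In types $ADE$, Feigin and Makedonskyi \cite{FM2} used the Kato--Loktev filtration of level one modules \cite{KL} to make $R$ a $P/Q$-graded vertex algebra. They showed that a linear dependence among the vectors $A_{(n)}B$, with $n$ fixed, gives a relation of the form
\begin{equation}\label{single}
\sum_l \pa_z^{s}A^l(z)\cdot B^l(z)=0 .
\end{equation}
They conjectured that these relations are defining and proved this in type $A$. For the other types they left open even the question whether $R$ is quadratic. Outside types $A$ and $C$ we know of no later answer.

Our first result is that $R$ is Koszul, and hence quadratic, for every $\fg$. The coordinate rings of the semi-infinite Schubert varieties are Koszul as well, and they have linear free resolutions over $R$ (Theorem \ref{Koszul}).

We then write down the relations. They have the form
\begin{equation}\label{mixed}
\sum_l \pa_z^{s_l}A^l(z)\cdot B^l(z)=0,
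\end{equation}
and they are read off from the Feigin--Loktev fusion filtration of the finite-dimensional spaces $W_{\om_i}\T W_{\om_j}$. Finitely many of them suffice (Theorem \ref{relations}).

Next we extend the main theorem of \cite{FM2} to all simple Lie algebras, by an explicit formula for the vertex operators on $R$ (Theorem \ref{VA}). We also prove that this vertex algebra is presented by a finite list of quadratic relations (Theorem \ref{universal}).

Finally we decide the conjecture (Theorem \ref{conj}). The relations \eqref{mixed}, all of which come from vertex operators, are always defining. The relations \eqref{single} are defining if and only if $\fg$ has type $A$ or $C$. Thus the conjecture is false as stated in types $D$ and $E$, and it becomes true once $s$ is allowed to depend on $l$.

The proofs rest on the known freeness of global Weyl modules and of their Demazure submodules over algebras of symmetric polynomials (Theorem \ref{known}). We combine it with the acyclicity lemma of Peskine and Szpiro \cite{PS} and with factorization. The factorization of Weyl modules goes back to \cite{CP,CFK}, and that of bar complexes is familiar from chiral Koszul duality \cite{FG}. A related Koszulness theorem, for arc-type algebras attached to symmetric quivers, was proved by another method in \cite{DFKR}. Our formula for the vertex operators is a bicharacter twist in the spirit of Borcherds \cite{Bo}.

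Sections \ref{Weyl} and \ref{general} contain the background on Weyl modules, Koszul algebras and vertex algebras, and Section \ref{strategy} outlines the argument. The Koszul property is proved in Section \ref{main} and the relations are found in Section \ref{Pl}. Section \ref{vertex} treats the vertex algebra structure, and Section \ref{last} treats the conjecture.

\section{Weyl modules and semi-infinite Schubert varieties}\label{Weyl}

\subsection{Notation}
Fix a triangular decomposition $\fg=\fn\oplus\fh\oplus\fn_-$. Let $\al_i$ and $\om_i$, $1\le i\le r$, be the simple roots and the fundamental weights, and let $\theta$ be the highest root. For $\la=\sum n_i\om_i$ put $|\la|=\sum n_i$. We normalize the invariant form on $P$ so that short roots have square length $2$. Then $Q$ is even and $(Q,P)\subset\bZ$. Put $m_{ij}=-(\om_i,\om_j)$.

We write $xt^m$ for $x\T t^m\in\fg[t]$. The global Weyl module $\gW_\la$ is generated by a vector $w_\la$ of weight $\la$, subject to $\fn[t]w_\la=0$ and $f_\al^{\la(\al^\vee)+1}w_\la=0$ for $\al>0$. Imposing also $t\fh[t]w_\la=0$ gives the finite-dimensional local Weyl module $W_\la$. We abbreviate $W_{\om_i}$ and $w_{\om_i}$ to $W_i$ and $w_i$. All these modules are graded by the degree in $t$, which we call the $q$-degree. For a graded space $M$ we denote its components by $M[k]$, its graded dimension by $\dim_qM$ and its graded dual by $M^*$.

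Let $\fI=\fn\oplus\fh\oplus t\fg[t]$ be the Iwahori algebra. For an element $\si$ of the finite Weyl group, fix a lift to the simply connected group and put
\[
w_{\si\la}=\si w_\la,\qquad \gW^\si_\la=\U(\fI)w_{\si\la}\subset\gW_\la .
\]
For the longest element $\si_0$ one has $\gW^{\si_0}_\la=\gW_\la$.

\subsection{Polynomial realization}
For $\la=\om_{i_1}+\dots+\om_{i_n}$ put
\[
\bT_\la=(W_{i_1}\T\dots\T W_{i_n})[z_1,\dots,z_n].
\]
An element $x\T p(t)$ acts on $\bT_\la$ as the sum over $k$ of the operators $x\T p(t+z_k)$ applied to the $k$-th factor. Different orderings of the $i_k$ are identified by permuting factors and variables together. Let $\fS_\la$ be the group of permutations preserving $(i_1,\dots,i_n)$, and let $\cA_\la=\bC[z_1,\dots,z_n]^{\fS_\la}$. This is a polynomial ring in $n$ variables, and its action on $\bT_\la$ commutes with $\fg[t]$.

\begin{thm}\label{known}
\begin{enumerate}
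\item[(a)] The assignment $w_\la\mapsto w_{i_1}\T\dots\T w_{i_n}$ defines an embedding $\gW_\la\subset\bT_\la$. It is an isomorphism if $n=1$.
\item[(b)] $\gW_\la$ is a free $\cA_\la$-module of rank $\dim W_\la=\prod_k\dim W_{i_k}$.
\item[(c)] Each $\gW_\la^\si$ is a free $\cA_\la$-module of finite rank.
\end{enumerate}
\end{thm}

Part (a) follows from \cite[Section 3]{Kat} and \cite[Proposition 1.4]{FM2}. Part (b) is due to \cite{CL,FoL,N}; see \cite[Section 1.2]{Kat}. For (c) see \cite[Theorem B]{Kat} and \cite{FMO}. The action of the highest weight algebra used in these papers is the multiplication by $\cA_\la$ in $\bT_\la$. Indeed, $\si(\al_i^\vee)t^m$ multiplies $w_{\si\la}$ by the power sum $\sum_{k:\,i_k=i}z_k^m$, and these sums generate $\cA_\la$.

The translation $z_k\mapsto z_k+\zeta$ of all variables by $\zeta\in\bC$ fixes $w_\la$ and normalizes the action of $\fg[t]$. Therefore it preserves $\gW_\la$.

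\subsection{Coordinate rings}
Inside $\bT_{\mu+\nu}=\bT_\mu\T\bT_\nu$ we have $\cA_{\mu+\nu}$-linear inclusions
\begin{equation}\label{coprod}
\gW^\si_{\mu+\nu}\subset\gW^\si_\mu\T\gW^\si_\nu .
\end{equation}
Their duals make $R^\si=\bigoplus_{\la\in P_+}(\gW^\si_\la)^*$ a commutative $P_+$-graded algebra. It is a quotient of $R=R^{\si_0}$, and it is the homogeneous coordinate ring of the semi-infinite Schubert variety attached to $\si$ \cite[Theorem A]{Kat}.

For $A\in W_i^*$ and $k\ge0$, let $A_k\in\gW_{\om_i}^*$ be the functional that applies $A$ to the coefficient of $z^k$ of an element of $W_i[z]$. Put $A(z)=\sum_kA_kz^k$ and identify $A$ with $A_0$. Let $S$ be the symmetric algebra of $\bigoplus_i\gW^*_{\om_i}$. For $A^k\in W_{i_k}^*$ the formula
\begin{equation}\label{pairing}
\langle A^1(z_1)\cdots A^n(z_n),v\rangle=(A^1\T\dots\T A^n)\bigl(v(z_1,\dots,z_n)\bigr)
\end{equation}
identifies $S_\la$ with the graded dual of $\bT_\la^{\fS_\la}$. Hence $R=S/I$, where $I_\la$ is the annihilator of $\gW_\la$. The algebra $\cA_\la$ acts on $S_\la$ by transposition, locally nilpotently in positive degrees, and preserves $I_\la$. The transpose of $\sum_k\pa_{z_k}$ is a derivation $T$ of $S$ and of $R$, and $TA(z)=\pa_zA(z)$.

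\section{Generalities on Koszul algebras and vertex algebras}\label{general}

\subsection{Koszul algebras}
Let $E$ be a $P_+$-graded algebra with $E_0=\bC$. The space $\Tor^E_p(\bC,\bC)_\la$ is the homology of the bar complex with terms
\[
\bigoplus E_{\mu_1}\T\dots\T E_{\mu_p},\qquad \mu_1+\dots+\mu_p=\la,\quad\mu_k\ne0 .
\]
The algebra is called \emph{Koszul} if this space vanishes for $p\ne|\la|$. The vanishing for $p=1,2$ says that $E$ has generators of degree one and defining relations of degree two \cite[Chapter 1]{PP}. A graded module $M$ has a \emph{linear resolution} if $\Tor^E_p(M,\bC)_\la=0$ for $p\neq|\la|$.

We need the following form of the acyclicity lemma \cite{PS}.

\begin{lem}\label{acyclic}
Let $0\to C^0\to\dots\to C^\ell\to0$ be a complex of free modules of finite rank over a polynomial ring in finitely many variables. Suppose that for each $p<\ell$ the support of $H^p(C)$ has codimension at least $\ell$. Then $H^p(C)=0$ for all $p<\ell$.
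\end{lem}
\begin{proof}
Suppose not, and take the least $p<\ell$ with $H^p(C)\ne0$. Then $C^0\to\dots\to C^p$ is a free resolution of $M=C^p/dC^{p-1}$. By the Auslander--Buchsbaum formula, every associated prime of $M$ has height at most $p$. But the nonzero submodule $H^p(C)\subset M$ has an associated prime of height at least $\ell$.
\end{proof}

\subsection{Vertex algebras}
By a vertex algebra we mean a generalized vertex algebra \cite{DL,BK} graded by $P$, with $\Delta(\la,\mu)=-(\la,\mu)+\bZ$ and $\eta(\la,\mu)=e^{\pi i(\la,\mu)}$ in the notation of \cite{BK}. Explicitly, it is a space $\cV=\bigoplus_{\la\in P}\cV_\la$ with a vacuum $\vac\in\cV_0$, a grading preserving operator $T$, and fields $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$ depending linearly on $a$. For $a\in\cV_\la$ and $b\in\cV_\mu$ one requires $Y(a,z)b\in z^{(\la,\mu)}\cV_{\la+\mu}((z))$,
\[
T\vac=0,\quad Y(\vac,z)=\mathrm{Id},\quad Y(a,z)\vac=e^{zT}a,\quad [T,Y(a,z)]=\pa_zY(a,z),
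\]
and, for large even $k$,
\begin{equation}\label{locality}
(z-w)^{k-(\la,\mu)}Y(a,z)Y(b,w)=(w-z)^{k-(\la,\mu)}Y(b,w)Y(a,z).
\end{equation}
A power of a difference is always expanded in nonnegative powers of the second variable.

These axioms imply the Borcherds identity \cite{BK}. For $c\in\cV_\nu$, $n\in\bZ-(\la,\mu)$, $m\in\bZ-(\la,\nu)$ and $l\in\bZ-(\mu,\nu)$ it reads
\begin{multline*}
\sum_{j\ge0}\binom mj(a_{(n+j)}b)_{(m+l-j)}c\\
=\sum_{j\ge0}(-1)^j\binom nj\bigl(a_{(m+n-j)}b_{(l+j)}-(-1)^{n+(\la,\mu)}b_{(n+l-j)}a_{(m+j)}\bigr)c .
\end{multline*}
We use two standard consequences.
\begin{enumerate}
\item[(B1)] If $a_{(n)}b=0$ for all $n\ge-(\la,\mu)$, then \eqref{locality} holds with $k=0$.
\item[(B2)] Let $\phi$ be a graded linear map of vertex algebras that preserves the vacuum. If $\phi\, Y(a,z)=Y(\phi(a),z)\,\phi$ for all $a$ in a generating set, then $\phi$ is a homomorphism.
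\end{enumerate}
For (B1) take $n=-(\la,\mu)$. For (B2), descending induction on $n$ shows that if $a$ and $b$ have the stated property, then so does $a_{(n)}b$.

\section{The strategy}\label{strategy}
Let $n=|\la|$. The degree $\la$ part of the bar complex of $R$ is dual to a complex
\[
\gW_\la\to\bigoplus_{\mu+\nu=\la}\gW_\mu\T\gW_\nu\to\dots\to\bigoplus\gW_{\om_{i_1}}\T\dots\T\gW_{\om_{i_n}} .
\]
We regard it as a complex of vector bundles on the $n$-dimensional space $\Spec\cA_\la$ of configurations of coloured points on a line. Then we observe the following:
\begin{itemize}
\item near a configuration with at least two distinct points, the cohomology is a tensor product of the cohomologies of smaller complexes of the same kind;
\item by induction, the cohomology below the last term is therefore supported on the small diagonal;
\item this diagonal has codimension $n-1$, which is exactly the length of the complex.
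\end{itemize}
Lemma \ref{acyclic} then gives the Koszul property. After that, the presentations of $R$ as a ring and as a vertex algebra reduce to the study of two colliding points.

\section{Factorization and the Koszul property}\label{main}

\subsection{Coloured divisors}
A closed point of $\Spec\cA_\la$ is a divisor $D=\sum_{\zeta\in\bC}\la_\zeta[\zeta]$ with $\la_\zeta\in P_+$ and $\deg D:=\sum_\zeta\la_\zeta=\la$. Let $\fm_D$ be its maximal ideal. For a finitely generated $\cA_\la$-module $M$ put
\[
M|_D=M/\fm_DM,\qquad M^\vee_D=\varinjlim_k\,(M/\fm_D^kM)^* .
\]
Thus $M^\vee_D$ is the continuous dual of the completion of $M$ at $D$. The functor $M\mapsto M_D^\vee$ is exact by the Artin--Rees lemma, and $M_D^\vee=0$ if and only if $D\notin\supp M$. If $M$ is graded and $D=\la[0]$, then $M_D^\vee=M^*$.

Let $\la=\mu_1+\dots+\mu_p$. The ring $\bigotimes_k\cA_{\mu_k}$ is free of finite rank over $\cA_\la$. Its closed points over $D$ are the tuples $(D_1,\dots,D_p)$ with $\deg D_k=\mu_k$ and $\sum D_k=D$. Hence for finitely generated $\cA_{\mu_k}$-modules $M_k$ we have
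\begin{equation}\label{split}
(M_1\T\dots\T M_p)^\vee_D=\bigoplus_{D_1+\dots+D_p=D}(M_1)^\vee_{D_1}\T\dots\T(M_p)^\vee_{D_p}.
\end{equation}
In particular, the inclusions \eqref{coprod} make
\[
\cR^\si=\bigoplus_D\cR^\si_D,\qquad\cR^\si_D=(\gW^\si_{\deg D})^\vee_D,
\]
a commutative algebra graded by the monoid of all divisors. It contains the subalgebras $\cR^\si(\zeta)=\bigoplus_\la\cR^\si_{\la[\zeta]}$, and $\cR^\si(0)=R^\si$. We omit $\si$ when $\si=\si_0$.

\subsection{Factorization}

\begin{lem}\label{fibres}
\begin{enumerate}
\item[(a)] If $\deg D=\la$ and $0\notin\supp D$, then $\gW^\si_\la$ and $\gW_\la$ have the same localization at $D$. In particular, they have the same rank.
\item[(b)] If $D'$ and $D''$ have degrees $\mu$ and $\nu$ and disjoint supports, then the $\fI$-module $\gW^\si_\mu|_{D'}\T\gW^\si_\nu|_{D''}$ is generated by $w_{\si\mu}\T w_{\si\nu}$.
\end{enumerate}
\end{lem}
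\begin{proof}
Choose $N$ such that $t^N\fg[t]$ kills all the $W_i$. The polynomial $f(t)=\prod_k(t-z_k)^N$ has coefficients in $\cA_\la$, and $\fg\T f(t)\bC[t]$ acts by zero on $\bT_\la$. Let $f_D\in\bC[t]$ be the specialization of $f$ at $D$; its set of roots is $\supp D$. Then $\fg\T f_D\bC[t]$ kills $\gW_\la|_D$, and the subalgebra $\fg\T tf_D\bC[t]$ of $\fI$ kills $\gW^\si_\la|_D$.

(a) Since $f_D(0)\neq0$, the algebra $t\fg[t]\subset\fI$ surjects onto $\fg\T\bC[t]/(f_D)$. The vector $w_{\si\la}$ generates $\gW_\la$ over $\fg[t]$, so the map $\gW^\si_\la\to\gW_\la|_D$ is onto. Now apply Nakayama's lemma.

(b) By symmetry we may assume that $0\notin\supp D''$. By (a), the second factor is $\gW_\nu|_{D''}$. The subalgebra $\fg\T tf_{D'}\bC[t]$ kills the first factor. It surjects onto $\fg\T\bC[t]/(f_{D''})$, because $tf_{D'}$ and $f_{D''}$ are coprime. So the submodule generated by $w_{\si\mu}\T w_{\si\nu}$ contains $w_{\si\mu}\T\gW_\nu|_{D''}$. Since $w_{\si\mu}$ generates the first factor, this submodule is the whole tensor product.
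\end{proof}

\begin{prop}\label{factor}
Multiplication gives an isomorphism of algebras
\[
\bigotimes_{\zeta\in\bC}\cR^\si(\zeta)\simeq\cR^\si ,
\]
where in each tensor almost all factors equal $1$. For $\zeta\ne0$ one has $\cR^\si(\zeta)=\cR(\zeta)\simeq R$.
\end{prop}
\begin{proof}
For the first claim it suffices to show that $\cR^\si_{D'}\T\cR^\si_{D''}\to\cR^\si_{D'+D''}$ is bijective when $D'$ and $D''$ have disjoint supports. Let $\mu$ and $\nu$ be their degrees.

The morphism $\Spec(\cA_\mu\T\cA_\nu)\to\Spec\cA_{\mu+\nu}$ multiplies monic polynomials, one pair for each colour. Its Jacobian is a product of resultants, so it is \'etale at $(D',D'')$. Hence the completed local rings at $(D',D'')$ and at $D'+D''$ coincide.

Our map is dual to the map induced by \eqref{coprod} from the completion of $\gW^\si_{\mu+\nu}$ at $D'+D''$ to the completion of $\gW^\si_\mu\T\gW^\si_\nu$ at $(D',D'')$. By Theorem \ref{known} and Lemma \ref{fibres}(a), these are free modules of the same finite rank over this local ring. By Lemma \ref{fibres}(b) the map is onto modulo the maximal ideal. So it is an isomorphism.

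The equality $\cR^\si(\zeta)=\cR(\zeta)$ follows from Lemma \ref{fibres}(a). Translation by $\zeta$ preserves each $\gW_\la$ and is compatible with \eqref{coprod}, so $\cR(\zeta)\simeq\cR(0)=R$.
\end{proof}

\subsection{The Koszul property}

\begin{thm}\label{Koszul}
Let $\fg$ be any simple Lie algebra and let $\si$ be any element of its Weyl group.
\begin{enumerate}
\item[(a)] The algebra $R^\si$ is Koszul. In particular, $R$ is Koszul and the ideal $I$ is generated by its quadratic part.
\item[(b)] The $R$-module $R^\si$ has a linear resolution by free modules of finite rank. In particular, the kernel of $R\to R^\si$ is generated by finitely many linear forms.
\end{enumerate}
\end{thm}
\begin{proof}
(a) We prove that $\Tor_p^{R^\si}(\bC,\bC)_\la=0$ for $p\neq n=|\la|$ by induction on $n$, for all $\si$ at once. This is clear for $n\le1$, so let $n\ge2$. Put
\[
C^p=\bigoplus_{\substack{\mu_1+\dots+\mu_p=\la\\ \mu_k\ne0}}\gW^\si_{\mu_1}\T\dots\T\gW^\si_{\mu_p},\qquad1\le p\le n .
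\]
The alternating sums of the inclusions \eqref{coprod} make $C$ a complex of $\cA_\la$-modules of length $n-1$. Its terms are free of finite rank by Theorem \ref{known}.

Let $D=\sum\la_\zeta[\zeta]$ have degree $\la$. By \eqref{split}, $C^\vee_D$ is the degree $D$ part of the bar complex of $\cR^\si$. Proposition \ref{factor} and the K\"unneth formula give
\begin{equation}\label{Kunneth}
H^p(C)^\vee_D=\Tor_p^{\cR^\si}(\bC,\bC)_D=\bigoplus_{\sum p_\zeta=p}\ \bigotimes_{\zeta\in\supp D}\Tor^{\cR^\si(\zeta)}_{p_\zeta}(\bC,\bC)_{\la_\zeta[\zeta]} .
\end{equation}
Each $\cR^\si(\zeta)$ is isomorphic to $R^\si$ or to $R$. If $\supp D$ has at least two points, then $|\la_\zeta|<n$ for all $\zeta$. By induction, \eqref{Kunneth} then vanishes unless $p=\sum|\la_\zeta|=n$.

So for $p<n$ the module $H^p(C)$ is supported on the line $\{\la[\zeta]:\zeta\in\bC\}$, which has codimension $n-1$. Lemma \ref{acyclic} gives $H^p(C)=0$ for $p<n$. It remains to take $D=\la[0]$ in \eqref{Kunneth}.

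(b) Consider the complex
\[
\bar C^p=\bigoplus\gW^\si_{\mu_0}\T\gW_{\mu_1}\T\dots\T\gW_{\mu_p},\qquad0\le p\le n,
\]
where $\mu_0+\dots+\mu_p=\la$, the weights $\mu_1,\dots,\mu_p$ are nonzero, and $\mu_0$ may be zero. It consists of free $\cA_\la$-modules of finite rank and has length $n$. Its dual $\bar C^\vee_D$ is the bar complex computing $\Tor^\cR(\cR^\si,\bC)_D$. As above,
\[
H^\bullet(\bar C)^\vee_D=\bigotimes_{\zeta\in\supp D}\Tor_\bullet^{\cR(\zeta)}(\cR^\si(\zeta),\bC)_{\la_\zeta[\zeta]} .
\]
A factor with $\zeta\ne0$ vanishes, because $\cR^\si(\zeta)=\cR(\zeta)$ and $\la_\zeta\ne0$. So all the cohomology of $\bar C$ is supported at the point $\la[0]$, of codimension $n$. Therefore it is finite-dimensional, and by Lemma \ref{acyclic} it is concentrated in degree $n$. Taking $D=\la[0]$ finishes the proof.
\end{proof}

\begin{rem}
The $q$-degree zero part of $R^\si$ is the coordinate ring of a classical Schubert variety. The $q$-degree zero part of Theorem \ref{Koszul} therefore recovers the Koszulness of these multigraded rings over $\bC$, known from \cite{IM,Be}.
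\end{rem}

\section{Semi-infinite Pl\"ucker relations via fusion products}\label{Pl}
Fix $i$ and $j$, and let $xt^m$ act on $W_i\T W_j$ by
\[
x(t+1)^m\T1+1\T xt^m .
\]
The fusion filtration \cite{FeL} consists of the subspaces
\[
F_d=\operatorname{span}\{x_1t^{k_1}\cdots x_pt^{k_p}(w_i\T w_j):\ k_1+\dots+k_p\le d\}.
\]
The space $F_d$ lies in $(W_i\T W_j)[\le d]$, the sum of the components of $q$-degree at most $d$. Let $\cK^{ij}_d$ be the annihilator of $F_d$ in $(W_i\T W_j)[\le d]^*$.

Write $\xi\in\cK_d^{ij}$ as $\sum_lA^l\T B^l$ with $A^l\in W_i[a_l]^*$ and $B^l\in W_j[b_l]^*$, where $a_l+b_l\le d$. We attach to it the series
\begin{equation}\label{rxi}
\rel_\xi(z)=\sum_l\frac1{s_l!}\,\pa_z^{s_l}A^l(z)\cdot B^l(z)\in S[[z]],\qquad s_l=d-a_l-b_l .
\end{equation}

\begin{thm}\label{relations}
The ideal $I$ is generated by the coefficients of the series $\rel_\xi(z)$, where $\xi\in\cK^{ij}_d$, $1\le i,j\le r$ and $d\ge0$. Only finitely many of the spaces $\cK_d^{ij}$ are nonzero, and
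\begin{equation}\label{count}
\sum_{d\ge0}q^d\dim\cK_d^{ij}=\frac{\dim_qW_i\cdot\dim_qW_j-\dim_qW_{\om_i+\om_j}}{1-q}.
\end{equation}
\end{thm}
\begin{proof}
Put $\la=\om_i+\om_j$. By Theorem \ref{Koszul}, for the first claim it suffices to show that the coefficients span $I_\la$.

Let $L=\bC[z_1,z_2]\,\gW_\la\subset\bT_\la$. Then $L\cap\bT_\la^{\fS_\la}=\gW_\la$. Indeed, if $v=\sum p_kv_k$ is invariant and $v_k\in\gW_\la$, we may replace each polynomial $p_k$ by its average over $\fS_\la$, which lies in $\cA_\la$.

Put $u=z_1-z_2$. Over $\bC[z_1,z_2]$ the operators $x\T(t-z_2)^m$ generate the same algebra as the operators $xt^m$. They act on $\bT_\la$ by
\[
x(t+u)^m\T1+1\T xt^m .
\]
Hence $L=L_0[z_2]$, where $L_0\subset(W_i\T W_j)[u]$ is generated from $w_i\T w_j$ by these operators and by $u$. The space $L_0$ is graded, with $\deg u=1$. Setting $u=1$ identifies the degree $d$ part of $(W_i\T W_j)[u]$ with $(W_i\T W_j)[\le d]$, and the degree $d$ part of $L_0$ with $F_d$.

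For $v\in\bT_\la$ consider $v(z+u,z)$ as a polynomial in $z$ with coefficients in $(W_i\T W_j)[u]$. Take the degree $d$ part of each coefficient, set $u=1$, and call the result $v_d(z)$. Then $v\in L$ if and only if $v_d(z)\in F_d[z]$ for all $d$. For invariant $v$, Taylor's formula and \eqref{pairing} give
\[
\langle\rel_\xi(z),v\rangle=\xi(v_d(z)),\qquad\xi\in\cK_d^{ij}.
\]
So the coefficients of the $\rel_\xi(z)$ span a graded subspace of $S_\la$ whose annihilator is $L\cap\bT_\la^{\fS_\la}=\gW_\la$. This subspace is therefore $I_\la$.

The filtration $F$ exhausts $W_i\T W_j$, by Lemma \ref{fibres}(b) for $\si=\si_0$ and the divisors $\om_i[1]$, $\om_j[0]$. The associated graded module $L_0/uL_0$ is generated by $w_i\T w_j$, which satisfies the defining relations of $W_\la$. Comparing dimensions by Theorem \ref{known}(b), we get $L_0/uL_0\simeq W_\la$. This gives \eqref{count}, and shows that $\cK_d^{ij}=0$ once $d$ reaches the top degree of $W_\la$.
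\end{proof}

\begin{example}
The space $\cK_0^{ij}$ is the annihilator of $V_{\om_i+\om_j}$ in $V_{\om_i}^*\T V_{\om_j}^*$, so $d=0$ gives the classical Pl\"ucker relations applied to series. In type $A$ with $i\ge j$, the character of $W_{\om_i+\om_j}$ computed in \cite[Section 6]{FM2} gives $\cK_d^{ij}=\bigoplus_{d<l\le\min(j,r+1-i)}V^*_{\om_{i+l}+\om_{j-l}}$. We recover the relations of \cite{FM1,FM2}.
\end{example}

\section{The vertex algebra in arbitrary type}\label{vertex}

\subsection{Vertex operators}
Let $\la=\sum_k\om_{i_k}$ and $\mu=\sum_l\om_{j_l}$. Denote the variables of $\bT_\la$ by $x=(x_k)$ and those of $\bT_\mu$ by $y=(y_l)$. Put
\[
\Phi_{\la,\mu}(z;x,y)=z^{(\la,\mu)}\prod_{k,l}\Bigl(1+\frac{x_k-y_l}z\Bigr)^{(\om_{i_k},\om_{j_l})}\in z^{(\la,\mu)}(\cA_\la\T\cA_\mu)[[z^{-1}]].
\]
For $a\in R_\la$ and $b\in R_\mu$ define $Y(a,z)b$ by
\begin{equation}\label{Y}
\langle Y(a,z)b,v\rangle=\langle a\T b,\ \Phi_{\la,\mu}(z;x,y)\,v(x+z,y)\rangle,\qquad v\in\gW_{\la+\mu},
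\end{equation}
where $x+z=(x_k+z)$. By translation invariance, $v(x+z,y)$ lies in $(\gW_\la\T\gW_\mu)[z]$. The functional $a\T b$ vanishes in large $q$-degrees, so only finitely many terms of $\Phi_{\la,\mu}$ contribute. Hence $Y(a,z)b\in z^{(\la,\mu)}R_{\la+\mu}((z))$.

\begin{thm}\label{VA}
For every simple Lie algebra $\fg$, formula \eqref{Y} makes $R$ a vertex algebra with vacuum $1$ and translation operator $T$. It is generated by the spaces $W_i^*$, and for $A^k\in W_{i_k}^*$ one has
\begin{equation}\label{product}
\prod_{k<l}(z_k-z_l)^{m_{i_ki_l}}\,Y(A^1,z_1)\cdots Y(A^n,z_n)1=A^1(z_1)\cdots A^n(z_n).
\end{equation}
After multiplying each $Y(a,z)b$ by a nonzero constant that depends only on $\la$ and $\mu$, it becomes a $P/Q$-graded vertex algebra in the sense of \cite[Definition 2.4]{FM2}.
\end{thm}
\begin{proof}
The vacuum axioms hold because $\Phi_{\la,0}=\Phi_{0,\mu}=1$. Put $\pa_x=\sum_k\pa_{x_k}$ and $\pa_y=\sum_l\pa_{y_l}$, and write $\Phi=\Phi_{\la,\mu}$ and $v'=v(x+z,y)$. Since $\pa_y\Phi=-\pa_z\Phi$ and $\pa_xv'=\pa_zv'$, we get
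\[
\langle[T,Y(a,z)]b,v\rangle=\langle a\T b,\ \Phi(\pa_x+\pa_y)v'-\pa_y(\Phi v')\rangle=\langle a\T b,\ \pa_z(\Phi v')\rangle .
\]
This is translation covariance.

Let $c\in R_\nu$, and let $u$ denote the variables of $\bT_\nu$. Applying \eqref{Y} twice, we find that $\langle Y(a,z)Y(b,w)c,v\rangle$ is the value of $a\T b\T c$ on
\[
\Phi_{\la,\mu}(z-w;x,y)\,\Phi_{\la,\nu}(z;x,u)\,\Phi_{\mu,\nu}(w;y,u)\,v(x+z,y+w,u).
\]
For the opposite order of the two fields, only the first factor changes: it becomes $\Phi_{\mu,\la}(w-z;y,x)$. These two factors are $(z-w)^{(\la,\mu)}\Psi$ and $(w-z)^{(\la,\mu)}\Psi$, with the same series $\Psi$ in $(z-w)^{-1}$. On $a\T b$ this series acts as a polynomial in $(z-w)^{-1}$, of degree bounded in terms of $a$ and $b$. Thus \eqref{locality} holds for large even $k$.

For $A\in W_i^*$ and $b\in R_\mu$, formula \eqref{Y} becomes
\begin{equation}\label{Theta}
Y(A,z)b=A(z)\cdot\bigl(\Theta(z)^{-1}b\bigr),\qquad\Theta(z)=\prod_l(z-y_l)^{m_{ij_l}} .
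\end{equation}
Here the coefficients of $\Theta(z)$ lie in $\cA_\mu$ and act on $b$ by transposition. By \eqref{pairing}, $\Theta(z)$ acts on a product $\prod_lB^l(z_l)$ as multiplication by $\prod_l(z-z_l)^{m_{ij_l}}$. Induction on $n$ now gives \eqref{product}. The coefficients of the right hand side of \eqref{product} span $R$, so the spaces $W_i^*$ generate the vertex algebra.

It remains to reduce the grading to $P/Q$. Since $Q$ is even, there is a bilinear form $\beta:P\times P\to\bQ$ with $\beta(Q,Q)\subset\bZ$ and $\beta(\la,\mu)+\beta(\mu,\la)=(\la,\mu)$: take an upper triangular matrix in the basis of simple roots. Choose representatives of $P/Q$, including $0$, and let $\bar\la$ be the representative of $\la+Q$. Multiply $Y(a,z)b$ by
\[
\epsilon(\la,\mu)=\exp\bigl(\pi i\,\beta(\la-2\bar\la,\mu)\bigr).
\]
The vacuum and translation axioms are unaffected. As $\epsilon$ is multiplicative in $\mu$, the locality factor $\eta(\la,\mu)$ is replaced by
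\[
\eta(\la,\mu)\frac{\epsilon(\la,\mu)}{\epsilon(\mu,\la)}
=e^{2\pi i(\beta(\la-\bar\la,\mu)+\beta(\bar\mu,\la))}=e^{2\pi i\beta(\bar\mu,\bar\la)} .
\]
The last equality uses $\beta(Q,Q)\subset\bZ$ and $(Q,P)\subset\bZ$. The new factor depends only on the classes of $\la$ and $\mu$, as does $\Delta(\la,\mu)$. It equals $e^{\pi i(\bar\la,\bar\la)}$ when the classes agree, and its product with its transpose is $e^{2\pi i(\bar\la,\bar\mu)}$. These are the conditions required in \cite{FM2}.
\end{proof}

\begin{rem}\label{compare}
In types $ADE$, identity \eqref{product} is the multiplication formula of \cite[Section 4]{FM2}, up to signs from the lattice cocycle. It determines the generating fields. So these fields agree with those of \cite{FM2} up to a nonzero constant on each $R_\mu$. In particular, for fixed $i$ and $j$, the vectors $A_{(n)}B$ with $A\in W_i^*$, $B\in W_j^*$ satisfy the same linear relations in both structures.
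\end{rem}

\subsection{Generators and relations}
Take $n=2$ and $z_2=0$ in \eqref{product}. For $A\in W_i^*$ and $B\in W_j^*$ we obtain
\begin{equation}\label{modes}
A_{(m_{ij}-1-s)}B=\begin{cases}A_sB_0,&s\ge0,\\0,&s<0.\end{cases}
\end{equation}
Hence, for all $i$ and $j$, the generators satisfy
\begin{align}
A_{(n)}B&=0&&\text{for }n\ge m_{ij},\label{V1}\\
\sum_lA^l_{(m_{ij}-1-s_l)}B^l&=0&&\text{for }\xi=\sum_lA^l\T B^l\in\cK^{ij}_d,\label{V2}
\end{align}
with $s_l$ as in \eqref{rxi}. Indeed, the left hand side of \eqref{V2} is the image of $\rel_\xi(0)$.

\begin{thm}\label{universal}
The relations \eqref{V1} and \eqref{V2} define the vertex algebra $R$. That is, let $\cV$ be a vertex algebra with linear maps $W_i^*\to\cV_{\om_i}$ whose images satisfy these relations. Then the maps extend uniquely to a homomorphism $R\to\cV$.
\end{thm}
\begin{proof}
Uniqueness follows from Theorem \ref{VA}. To prove existence, form in $\cV$ the series
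\[
\cM(A^1,\dots,A^n)=\prod_{k<l}(z_k-z_l)^{m_{i_ki_l}}\,Y(A^1,z_1)\cdots Y(A^n,z_n)\vac ,
\]
as in \cite{FM2}. By \eqref{V1} and (B1), it is invariant under permutations of the pairs $(A^k,z_k)$. It contains only nonnegative integer powers of $z_n$, so by symmetry it is a power series in all the variables. Thus there is a linear map $\phi:S\to\cV$ with
\[
\phi(1)=\vac,\qquad\phi\bigl(A^1(z_1)\cdots A^n(z_n)\bigr)=\cM(A^1,\dots,A^n).
\]
Since $T\cM=\sum_k\pa_{z_k}\cM$, the map $\phi$ commutes with $T$. The definition of $\cM$ also gives
\begin{equation}\label{recursion}
\phi(A(z)\,b)=Y(A,z)\,\phi(\Theta(z)b),\qquad A\in W_i^*,\ b\in S_\mu .
\end{equation}

We show that $\phi(I_\la)=0$ by induction on $|\la|$. The element $\phi(\rel_\xi(0))$ is the left hand side of \eqref{V2}, so it vanishes. As $\rel_\xi(z)=e^{zT}\rel_\xi(0)$, Theorem \ref{relations} gives the claim for $|\la|=2$. For $|\la|>2$, Theorem \ref{Koszul} shows that $I_\la$ is spanned by elements $A_kb$ with $b\in I_\mu$ and $|\mu|=|\la|-1$. The coefficients of $\Theta(z)$ preserve $I_\mu$, so \eqref{recursion} gives $\phi(A_kb)=0$.

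Thus $\phi$ descends to $R$. By \eqref{Theta} and \eqref{recursion} it intertwines the fields $Y(A,z)$ of the generators. By (B2) it is a homomorphism.
\end{proof}

\section{The conjecture of Feigin and Makedonskyi}\label{last}
Let $A^l\in W_i^*$, $B^l\in W_j^*$ and $s_l\ge0$. By \eqref{modes}, and by applying $e^{zT}$, we have in $R$
\begin{equation}\label{equiv}
\sum_lA^l_{(m_{ij}-1-s_l)}B^l=0\quad\Longleftrightarrow\quad\sum_l\frac1{s_l!}\,\pa_z^{s_l}A^l(z)\cdot B^l(z)=0 .
\end{equation}
We call such an identity a \emph{vertex relation}. We say that it has \emph{single order} if all the $s_l$ are equal. By Remark \ref{compare}, in types $ADE$ the relations of single order are those of \cite[Theorem 5.5]{FM2}. Conjecture 5.6 of that paper asserts that they are defining.

\begin{thm}\label{conj}
\begin{enumerate}
\item[(a)] For every simple $\fg$, the coefficients of the vertex relations generate $I$.
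\item[(b)] The coefficients of the vertex relations of single order generate $I$ if and only if $\fg$ has type $A$ or $C$ (including $B_2=C_2$).
\end{enumerate}
\end{thm}
\begin{proof}
Each $\rel_\xi(z)=0$ is a vertex relation, so (a) follows from Theorem \ref{relations}.

Let $e=e_\theta$, $f=f_\theta$, $\theta^\vee$ be the $\mathfrak{sl}_2$-triple of the highest root. In types $A$ and $C$ one has $\om_i(\theta^\vee)=1$ for all $i$. Hence in $W_i$
\[
0=(et)f^2w_i=-2(ft)w_i .
\]
Applying $\U(\fn)$ gives $(\fg t)w_i=0$, so $W_i=W_i[0]$. Then $s_l=d$ for all $l$ in \eqref{rxi}, and every $\rel_\xi$ has single order.

Now let $\fg$ be of any other type, so that $\theta=\om_i$ for some $i$. Define the \emph{inner grading} of $S$ by giving $A_k$ degree $a$ for $A\in W_j[a]^*$. The $q$-degree of this element is $a+k$.

We claim that the ideal generated by the relations of single order is homogeneous for the inner grading. Indeed, take such a relation, of order $s$. In its coefficient of $z^k$, the part of inner degree $a$ has $q$-degree $a+s+k$. Since $I$ is $q$-graded, each part is again a relation of single order. It therefore suffices to show that $I$ is not homogeneous for the inner grading.

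Let $(\cdot\,|\,\cdot)$ be the invariant form on $\fg$ with $(e|f)=1$. Comparing weights shows that
\begin{equation}\label{ade}
[[x,e],e]=-2(x|e)\,e\qquad\text{for all }x\in\fg .
\end{equation}
Let $E=\fg\oplus\bC\kappa$, with $\fg$ in degree $0$ and a $\fg$-invariant vector $\kappa$ in degree $1$. Let $xt$ send $y\in\fg$ to $(x|y)\kappa$ and kill $\kappa$, and let $t^2\fg[t]$ act by zero. This is a $\fg[t]$-module generated by $e$, and $e$ satisfies the relations of $W_\theta$. So $E$ is a graded quotient of $W_i$, and $E^*\subset W_i^*$. The coordinates on $\fg$ give a $\fg$-valued series $X(z)$, and the coordinate along $\kappa$ gives a series $Z(z)$.

Define a $\fg$-equivariant map $\xi:(E\T E)[\le1]\to\fg$ by
\[
\xi(x\T y)=[x,y],\qquad\xi(\kappa\T y)=2y,\qquad\xi(y\T\kappa)=0 .
\]
The image of $F_1$ in $E\T E$ is generated over $\fg$ by $e\T e$ and the vectors
\[
xt\,(e\T e)=[x,e]\T e+(x|e)(\kappa\T e+e\T\kappa),\qquad x\in\fg .
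\]
The map $\xi$ kills all of them, by \eqref{ade}. So the coordinates of $\xi$ lie in $\cK_1^{ii}$, and Theorem \ref{relations} gives
\begin{equation}\label{adjoint}
[\pa_zX(z),X(z)]+2Z(z)X(z)=0\quad\text{in }\fg\T R[[z]].
\end{equation}

The two terms of \eqref{adjoint} have inner degrees $0$ and $1$. If $I$ were homogeneous for the inner grading, we would get $Z_0X_0=0$ in $\fg\T R$. However, take $v=(ft)w_{2\theta}\in\gW_{2\theta}$. The image of $v(0,0)$ in $E\T E$ is $\kappa\T e+e\T\kappa$, so $\langle Z_0X_0,v\rangle=e\ne0$ by \eqref{pairing}. This contradiction proves (b).
\end{proof}

\begin{thebibliography}{DFKR}

\bibitem[BK]{BK} B.~Bakalov, V.~Kac, \emph{Generalized vertex algebras}, arXiv:math/0602072.

\bibitem[Be]{Be} R.~Bezrukavnikov, \emph{Koszul property and Frobenius splitting of Schubert varieties}, arXiv:alg-geom/9502021.

\bibitem[Bo]{Bo} R.~Borcherds, \emph{Quantum vertex algebras}, Adv. Stud. Pure Math. 31 (2001), 51--74.

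\bibitem[BF]{BF} A.~Braverman, M.~Finkelberg, \emph{Weyl modules and $q$-Whittaker functions}, Math. Ann. 359 (2014), 45--59.

\bibitem[CFK]{CFK} V.~Chari, G.~Fourier, T.~Khandai, \emph{A categorical approach to Weyl modules}, Transform. Groups 15 (2010), 517--549.

\bibitem[CL]{CL} V.~Chari, S.~Loktev, \emph{Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$}, Adv. Math. 207 (2006), 928--960.

\bibitem[CP]{CP} V.~Chari, A.~Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory 5 (2001), 191--223.

\bibitem[DL]{DL} C.~Dong, J.~Lepowsky, \emph{Generalized vertex algebras and relative vertex operators}, Progr. Math. 112, Birkh\"auser, 1993.

\bibitem[DFKR]{DFKR} V.~Dotsenko, E.~Feigin, P.~Kucharski, M.~Reineke, \emph{Categorification of quiver diagonalization and Koszul algebras}, Publ. Res. Inst. Math. Sci. 62 (2026), 379--396.

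\bibitem[FeL]{FeL} B.~Feigin, S.~Loktev, \emph{On generalized Kostka polynomials and the quantum Verlinde rule}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999), 61--79.

\bibitem[FM1]{FM1} E.~Feigin, I.~Makedonskyi, \emph{Semi-infinite Pl\"ucker relations and Weyl modules}, arXiv:1709.05674.

\bibitem[FM2]{FM2} E.~Feigin, I.~Makedonskyi, \emph{Vertex algebras and coordinate rings of semi-infinite flags}, Comm. Math. Phys. 369 (2019), 221--244. Statements and numbering refer to arXiv:1804.03359.

\bibitem[FMO]{FMO} E.~Feigin, I.~Makedonskyi, D.~Orr, \emph{Generalized Weyl modules and nonsymmetric $q$-Whittaker functions}, arXiv:1605.01560.

\bibitem[FoL]{FoL} G.~Fourier, P.~Littelmann, \emph{Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions}, Adv. Math. 211 (2007), 566--593.

\bibitem[FG]{FG} J.~Francis, D.~Gaitsgory, \emph{Chiral Koszul duality}, arXiv:1103.5803.

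\bibitem[IM]{IM} S.~P.~Inamdar, V.~B.~Mehta, \emph{Frobenius splitting of Schubert varieties and linear syzygies}, Amer. J. Math. 116 (1994), 1569--1586.

\bibitem[Kat]{Kat} S.~Kato, \emph{Demazure character formula for semi-infinite flag varieties}, Math. Ann. 371 (2018), 1769--1801; arXiv:1605.04953.

\bibitem[KL]{KL} S.~Kato, S.~Loktev, \emph{A Weyl module stratification of integrable representations}, arXiv:1712.03508.

\bibitem[KNS]{KNS} S.~Kato, S.~Naito, D.~Sagaki, \emph{Equivariant $K$-theory of semi-infinite flag manifolds and Pieri--Chevalley formula}, arXiv:1702.02408.

\bibitem[M]{M} I.~Makedonskyi, \emph{Semi-infinite Pl\"ucker relations and arcs over toric degeneration}, arXiv:2006.04172.

\bibitem[N]{N} K.~Naoi, \emph{Weyl modules, Demazure modules and finite crystals for non-simply laced type}, Adv. Math. 229 (2012), 875--934.

\bibitem[PS]{PS} C.~Peskine, L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973), 47--119.

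\bibitem[PP]{PP} A.~Polishchuk, L.~Positselski, \emph{Quadratic algebras}, Univ. Lecture Ser. 37, Amer. Math. Soc., 2005.

\end{thebibliography}

\end{document}
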